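\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[totalheight=22 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\lt{\langle}
\def\gt{\rangle}
\def\wotimes{\widehat{\otimes}}
\def\cf{\emph{cf.}~}
\def\Zar{{\rm Zar}}
\def\Rat{{\rm Rat}}
\DeclareMathOperator{\Spa}{Spa}
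\DeclareMathOperator{\LH}{LH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ini}{in}

\title{On the homotopical Huber spectrum of an arbitrary Banach ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bambozzi and Kremnizer attached two homotopical Huber spectra to a Banach ring that satisfies certain hypotheses. We determine these spectra for every non-Archimedean Banach ring $R$. The two always coincide, and they form an explicit subspace of the adic (or reified) spectrum. A finite family of rational subsets has a strictly exact derived Tate-\v{C}ech complex if and only if it covers this subspace. The subspace can be proper even if $R$ is strongly Noetherian and stably uniform. A Gerritzen-Grauert theorem shows that, for Tate rings and in the reified setting, it accounts for all homotopy Zariski open immersions of finite presentation. For Archimedean rings we show that no theory with Banach algebras of sections exists in general, and we prove the corresponding acyclicity criterion for overconvergent localizations.
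\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Huber's structural pre-sheaf on the adic spectrum $\Spa(R)=\Spa(R,R^\circ)$ of a Banach ring need not be a sheaf (\cf \cite{BV}, \cite{Mih}). Bambozzi and Kremnizer \cite{BK} remedy this by replacing the ring of functions on a rational subset with a Koszul complex, called a derived rational localization. They assume that $R$ is an algebra over a strongly Noetherian Tate ring with a uniform unit, and that it is a contracting filtered colimit of affinoid algebras. They prove that derived rational localizations are then homotopy epimorphisms, and that standard rational covers have strictly exact derived Tate-\v{C}ech complexes. This gives two sites with a derived structural sheaf. In $\Spa^h_\Zar(R)$ all finite conservative families are covers, while the topology of $\Spa^h_\Rat(R)$ comes from the standard covers.

What these spaces are is left open in general.\footnote{We quote \cite{BK} with the numbering of the arXiv text.} The two sites are expected in \cite{BK} to differ. After \cite[Proposition 4.31]{BK} it is asked whether they agree with each other, and with $\Spa(R)$, for strongly Noetherian rings. In \cite[Section 6]{BK} an extension to all Banach rings is predicted, Archimedean ones included.

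Much is now known about the existence of derived structural sheaves. Ben-Bassat and Mukherjee \cite{BeMu} proved that derived rational localizations are homotopy epimorphisms over any Banach ring, and sites over general Banach rings are developed in \cite{Pau} and \cite{BKK}. In condensed mathematics, Clausen-Scholze \cite{Sch} and Andreychev \cite{And} localize analytic rings over the adic spectrum. These localizations remember the ring of integral elements, which a Banach algebra does not. Such results lead from covers of a given space to exact complexes. To compute the homotopical spectrum one needs the converse. This is known for special classes, such as affinoid algebras over a field \cite{BeKr} and commutative $C^*$-algebras \cite{BaMi}. Here we prove it with no finiteness, uniformity or sheafyness assumption, and we answer the three questions above.

We describe the results for a Tate ring $R$, although the first two hold for all non-Archimedean Banach rings and with any group of radii. First, every homotopy Zariski cover by derived rational localizations is refined by a single standard cover (Theorem \ref{thm:zar_rat}). So there is only one spectrum, $\Spa^h(R)$, and this remains true for all bornological rings. Second, our main result (Theorem \ref{thm:main}) is that
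\[
|\Spa^h(R)|=\left\{x\in\Spa(R)\ \middle|\ \begin{array}{l} |h(x)|\le 1 \text{ for each rational } U\ni x \text{ and each } h \text{ that is}\\ \text{power-bounded in the derived localization at } U\end{array}\right\}.
\]
A finite family of rational subsets of $U$ has a strictly exact derived Tate-\v{C}ech complex exactly when it covers $U\cap|\Spa^h(R)|$. For stably uniform $R$ this subspace is the constructible closure of the points of rank one. Third, every homotopy Zariski open immersion of finite presentation is a finite union of derived rational localizations (Theorem \ref{thm:GG}), so $\Spa^h(R)$ is intrinsic.

One would like to conclude that $|\Spa^h(R)|=\Spa(R)$. This holds if $R$ has a Noetherian ring of definition, but it fails for a strongly Noetherian, stably uniform Banach algebra over $\F_p(\!(\pi)\!)$ (Theorem \ref{thm:example}). Thus the comparison map goes from $|\Spa^h(R)|$ to $\Spa(R)$, and \cite[Proposition 4.34 and Theorem 5.3]{BK} have to be corrected accordingly. Finally, over $\C$ no simplicial Banach algebra can serve as the localization of a disk at a smaller disk (Proposition \ref{prop:nogo}). With overconvergent localizations the theory works for every Banach ring, and the acyclic families are exactly those that cover the Berkovich spectrum $\cM(R)$ (Theorem \ref{thm:dagger}).

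The method avoids approximation by affinoid algebras. Homotopy epimorphisms form a distributive lattice (\cite{BF}, \cite[Lecture V]{CS}), whose associated spectral space is studied in \cite{BCV}. Inequalities between functions define elements of this lattice, and prime filters then define valuations.

Section \ref{sec:lattice} recalls the lattice. In Section \ref{sec:rational} we attach valuations to prime filters and compare the two topologies. Section \ref{sec:spectrum} computes the spectrum, and then treats localizations of finite presentation and Archimedean rings. The counterexamples are in Section \ref{sec:examples}.

\section{The homotopy Zariski topology as a lattice}\label{sec:lattice}

Banach rings are commutative, with a submultiplicative norm and $|1|\le1$. We fix a Banach ring $\Lambda$ and work in one of two settings.
\begin{itemize}
\item[(na)] $\Lambda$ is non-Archimedean and $\mathbf{Ban}_\Lambda$ is the category of ultrametric Banach modules.
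\item[$(\dagger)$] $\Lambda$ is arbitrary and $\mathbf{Ban}_\Lambda$ is the category of all Banach modules.
\end{itemize}
Let $R$ be a commutative algebra in $\mathbf{Ind}(\mathbf{Ban}_\Lambda)$, for instance a bornological $\Lambda$-algebra. Its elements are the morphisms $\Lambda\to R$. If $R$ is a Banach ring we take $\Lambda=R$.

We write $\cD(R)$ for the derived $\infty$-category of $R$-modules, $\otimes$ for the derived completed tensor product over $R$, and $\LH^n$ for cohomology in the left heart. We use the following facts (\cf \cite[Sections 2 and 3]{BK}, \cite[Chapter 5]{BKK}). A complex is zero in $\cD(R)$ if and only if it is strictly exact. Filtered colimits are exact, and $\otimes$ preserves connective objects. Topologically free Banach modules are projective, flat and stable under tensor products.

A commutative algebra $B$ in $\cD(R)$ is a \emph{homotopy epimorphism} if $B\otimes B\simeq B$. Let $J_B$ be the fibre of $R\to B$; it is killed by tensoring with any $B$-module. We write $B\le C$ if $B\otimes J_C=0$. By \cite[Lecture V]{CS} (see also \cite{BF}), this holds if and only if there is a morphism $C\to B$ compatible with the units, and there is then an essentially unique morphism of algebras. Moreover, the homotopy epimorphisms up to equivalence form a distributive lattice, with top $R$, bottom $0$, and
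\[ B\wedge C=B\otimes C,\qquad J_{B\vee C}=J_B\otimes J_C. \]
Base change is a homomorphism of lattices.

\begin{lemma}\label{lemma:cover}
For homotopy epimorphisms $B,B_1,\dots,B_k$ the following are equivalent:
\begin{enumerate}
\item $B\le B_1\vee\dots\vee B_k$;
\item $B\otimes J_{B_1}\otimes\dots\otimes J_{B_k}=0$;
\item if $M\in\cD(R)$ and $M\otimes B_i=0$ for all $i$, then $M\otimes B=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (2) restates (1). If $M\otimes B_i=0$ for all $i$ then $M\simeq M\otimes\bigotimes J_{B_i}$, so (2) implies (3). For the converse take $M=\bigotimes J_{B_i}$.
\end{proof}

When all $B_i\le B$, condition (3) says that the $B_i$ form a homotopy Zariski cover of $B$. The object in (2) is then the alternating derived Tate-\v{C}ech complex
\[ \Tot\Big(B\to\prod_i B_i\to\prod_{i<j}B_i\otimes B_j\to\cdots\Big). \]
For connective algebras it is a shift of a connective module. So it is enough to test (3) on simplicial modules, as is done in \cite{BK}.

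\begin{lemma}\label{lemma:pi0}
Let $B$ and $C$ be connective homotopy epimorphisms. If there is a morphism of $R$-algebras $\LH^0(C)\to\LH^0(B)$, then $B\le C$.
\end{lemma}
\begin{proof}
Each $\LH^n(B)$ is a $C$-module, so it is killed by $J_C$. Hence $B\otimes J_C\simeq(\tau^{\le -n}B)\otimes J_C$ for all $n$. As $J_C$ lies in degrees $\le1$, all cohomology of $B\otimes J_C$ vanishes.
\end{proof}

We also use Stone duality for distributive lattices \cite[I.2 and II.3]{Joh}. One has $B\le C$ if and only if every prime filter containing $B$ contains $C$. Every prime filter of a sublattice (with the same top and bottom) is the trace of a prime filter. Sheaves for the topology of finite joins are sheaves on the spectral space of prime filters.

\section{Derived rational localizations of Banach and bornological rings}\label{sec:rational}

Fix a subgroup $\Gamma\subset\R_{>0}$ of admissible radii. The case $\Gamma=\{1\}$ is that of \cite{BK}, and $\Gamma=\R_{>0}$ corresponds to the reified spaces of \cite{Ked2}. In setting $(\dagger)$ we always take $\Gamma=\R_{>0}$.

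Let $\cT_r$ be the algebra of the disk of radius $r$ over $R$. In setting (na) it is the base change of the Tate algebra $\Lambda\lt r^{-1}X\gt$. In setting $(\dagger)$ it is the base change of the colimit, over $\rho>r$, of the algebras of series $\sum c_nX^n$ with norm $\sum|c_n|\rho^n$. In both cases it is flat over $R$.

We write $K_P(\phi)=K_P(\phi_1,\dots,\phi_n)$ for the Koszul dg-algebra of elements $\phi_i$ of an algebra $P$. The $\phi_i$ act null-homotopically on it, so it is contractible if they generate the unit ideal. Up to isomorphism it is unchanged if some $\phi_i$ is multiplied by a unit, or altered by a combination of the others. A homomorphism $P\to P'$ that sends the $\phi_i$ into the ideal $(\phi')$ extends to $K_P(\phi)\to K_{P'}(\phi')$.

\subsection{Inequalities as homotopy epimorphisms}

A \emph{weighted element} is an element of the multiplicative monoid $W=\Gamma\times R$. We write it $a=[r]f$, and think of it as the function $r|f|$. If $R$ is a Banach ring we put $|a|=r|f|$, and call $a$ power-bounded if $\sup|a^n|<\infty$. Weighted elements \emph{generate the unit ideal} if their components in $R$ do. For $a=[r]f$ and $b=[s]g$ put
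\[ N(b)=\varinjlim\big(R\xrightarrow{g}R\xrightarrow{g}\cdots\big),\qquad E(a,b)=N(b)\otimes K_{\cT_{s/r}}(gX-f). \]
These stand for the conditions $g\ne0$ and $r|f|\le s|g|\ne0$. The algebra $N(b)$ is the localization of $R$ at $g$, and it is a flat homotopy epimorphism.

\begin{lemma}\label{lemma:unit}
Let $B=K_P(\phi)$ be a homotopy epimorphism and let $t_1,\dots,t_m\in R$. Then $B\le\bigvee N(t_j)$ if and only if $(\phi,t)$ is the unit ideal of $P$.
\end{lemma}
\begin{proof}
We have $B\otimes\bigotimes J_{N(t_j)}=\varinjlim_n K_P(\phi,t_1^n,\dots,t_m^n)[-m]$, which vanishes if $(\phi,t)=P$. Conversely, $K_R(t)$ is killed by all $N(t_j)$. So if $B\le\bigvee N(t_j)$ then $K_P(\phi,t)$ is strictly exact, and $1$ is a boundary.
\end{proof}

The first assertion of the next proposition is known from \cite{BeMu}. The relations are modelled on \cite[Proposition 5.7]{CS}; see \cite{Yam} for ind-Banach modules over $\C$.

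\begin{prop}\label{prop:relations}
Each $E(a,b)$ is a homotopy epimorphism, and the following hold.
\begin{enumerate}
\item $N(1)=R$, $N(0)=0$, $N(ab)=N(a)\wedge N(b)$ and $N(f+g)\le N(f)\vee N(g)$.
\item $E(a,b)\le N(b)=E(b,b)$ and $E(ac,bc)=E(a,b)\wedge N(c)$.
\item $E(a,b)\wedge E(a',b')\le E(aa',bb')$.
\item $N(b)\le E(a,b)\vee E(b,a)$.
\item $E(f,[r]g)\wedge E(f',[r']g)\le E(f+f',[r'']g)$, where $r''=\max(r,r')$ in setting {\rm(na)} and $r''=r+r'$ in setting $(\dagger)$.
\item If $R$ is a Banach ring, then $E(a,1)=R$ for power-bounded $a$, and $E(1,a)=0$ for $|a|<1$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $(p,q)\mapsto p(X)+(Y-X)q(X,Y)$ is an isomorphism $\cT_\rho\oplus(\cT_\rho\otimes\cT_\rho)\to\cT_\rho\otimes\cT_\rho$. Indeed, $X^i(Y^j-X^j)/(Y-X)$ has norm at most $\rho^{i+j-1}$ in setting (na). In setting $(\dagger)$ there is an extra factor $j$, which is absorbed by decreasing the radius within the colimit.

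Now work over $A=N(b)$, and put $u=f/g$ and $\rho=s/r$. Then $E(a,b)=K_{\cT_\rho}(X-u)$ and
\[ E(a,b)\otimes E(a,b)\cong K_{\cT_\rho\otimes\cT_\rho}(X-u,Y-X)\simeq E(a,b). \]

The last part of (1) is Lemma \ref{lemma:unit} for $B=N(f+g)$. The equalities $E(b,b)=N(b)$ and $E(a,1)=R$ come from the evaluations $X\mapsto1$ and $X\mapsto f$. If $|a|<1$, then $fX-1$ is a unit of $\cT_r$. The rest of (1) and (2) is clear. After inverting the denominators, (3) and (5) come from the bounded homomorphisms of disk algebras $Z\mapsto XX'$ and $Z\mapsto X+X'$. These send $Z-uu'$ and $Z-u-u'$, respectively, into $(X-u,X'-u')$.

For (4) we again work over $A$, where $N(b)\wedge E(b,a)=K_{\cT_{1/\rho}}(1-uY)$. Let $M$ be killed by $E(a,b)$ and $E(b,a)$. Let $\cC=\cT_\rho\oplus Y\cT_{1/\rho}$, with $Y=X^{-1}$, be the algebra of Laurent series on the circle of radius $\rho$. The complex $K_\cC(X-u)$ is an $E(a,b)$-module, so it kills $M$. Thus $X-u$ is invertible on $M\otimes\cT_\rho$ and on $M\otimes\cC$, hence on $M\otimes(\cC/\cT_\rho)$. On $\cC/\cT_\rho$ this operator is the composite
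\[ \cC/\cT_\rho\cong Y\cT_{1/\rho}\xrightarrow{\ X\ }\cT_{1/\rho}\xrightarrow{1-uY}\cT_{1/\rho}\longrightarrow\cT_{1/\rho}/A\cong\cC/\cT_\rho . \]
The first two arrows become equivalences after tensoring with $M$, so the third does too. Its fibre is $A$, whence $M\otimes A=0$.
\end{proof}

\begin{defn}
A \emph{rational datum} is a tuple $D=(a_0;a_1,\dots,a_n)$ of weighted elements $a_i=[r_i]f_i$ that generate the unit ideal. We call $a_0$ its leading entry and $f_0$ its denominator. Its \emph{derived rational localization} is
\[ R\lt D\gt^h=K_P(\phi),\qquad P=\cT_{r_0/r_1}\otimes\dots\otimes\cT_{r_0/r_n},\qquad \phi_i=f_0X_i-f_i. \]
A multiplicative map $v:W\to\Delta\cup\{0\}$, with $\Delta$ a totally ordered abelian group, \emph{satisfies} $D$ if $v(a_i)\le v(a_0)\ne0$ for all $i$.
\end{defn}

In setting (na) with $\Gamma=\{1\}$ these are the localizations of \cite[Proposition 4.26]{BK}. If $\sum c_if_i=1$, then $f_0(c_0+\sum_{i\geq 1} c_iX_i)\equiv1$ modulo $(\phi)$. So $f_0$ acts invertibly, and
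\[ R\lt D\gt^h=N(a_0)\wedge\bigwedge_i E(a_i,a_0) \]
is a homotopy epimorphism. Let $L$ be the lattice generated by all $E(a,b)$.

\begin{prop}\label{prop:filters}
For each prime filter $\cF$ of $L$ there is a multiplicative map $v_\cF:W\to\Delta\cup\{0\}$, whose zero set in $R$ is a prime ideal, such that
\[ E(a,b)\in\cF\iff v_\cF(a)\le v_\cF(b)\ne0 . \]
In particular, $R\lt D\gt^h\in\cF$ if and only if $v_\cF$ satisfies $D$. If $R$ is a Banach ring, every $y\in\cM(R)$, viewed as the map $[r]f\mapsto r|f(y)|$, arises in this way.
\end{prop}
\begin{proof}
We refer to the parts of Proposition \ref{prop:relations}. By (1), $\mathfrak p=\{f\mid N(f)\notin\cF\}$ is a prime ideal. On $\Gamma\times(R\setminus\mathfrak p)$ put $a\preceq b$ if $E(a,b)\in\cF$. By (2) this relation is reflexive, and $a\preceq b$ is equivalent to $ac\preceq bc$. It is total by (4). It is transitive because $E(a,b)\wedge E(b,c)\le E(ab,bc)\le E(a,c)$. The associated totally ordered monoid is cancellative, so it embeds in an ordered group $\Delta$. This defines $v_\cF$, which we extend by zero. If $v_\cF(a)=0\ne v_\cF(b)$, then $E(b,a)\le N(a)$ is not in $\cF$, so $E(a,b)\in\cF$ by (4).

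Let $y\in\cM(R)$, with completed residue field $\cH(y)$. By (2) and (6), the base change of $E(a,b)$ to $\cH(y)$ is $\cH(y)$ if $|a(y)|\le|b(y)|\ne0$, and it is $0$ otherwise. So base change gives a homomorphism $L\to\{0,1\}$, and the preimage of $1$ is the required filter.
\end{proof}

The \emph{product} $DD'$ of two data has entries $a_ia'_j$ and leading entry $a_0a_0'$. A map satisfies $DD'$ if and only if it satisfies $D$ and $D'$. Hence $R\lt DD'\gt^h=R\lt D\gt^h\wedge R\lt D'\gt^h$, and the finite joins of derived rational localizations form a sublattice $L_{\rm rat}\subset L$.

\subsection{Comparison of the two topologies}

Let $B=R\lt D\gt^h=K_P(\phi)$, and let $t_1,\dots,t_m\in W$ generate the unit ideal of $P/(\phi)$. The \emph{standard rational cover} of $B$ that they generate is the family
\[ B\wedge\bigwedge_lE(t_l,t_j),\qquad 1\le j\le m . \]
We allow $m=0$ when $B=0$. As in \cite[Definition 4.30]{BK}, we put two topologies on the poset of derived rational localizations. The site $\Spa^h_\Zar(R)$ has the homotopy Zariski covers. The topology of $\Spa^h_\Rat(R)$ is generated by the standard rational covers whose members belong to this poset.

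\begin{thm}\label{thm:zar_rat}
Let $R$ be any Banach or bornological ring, in either setting. Standard rational covers are homotopy Zariski covers. Conversely, every cover in $\Spa^h_\Zar(R)$ is refined by one standard rational cover whose members are derived rational localizations of $R$. Hence
\[ \Spa^h_\Zar(R)=\Spa^h_\Rat(R). \]
\end{thm}
\begin{proof}
Consider a standard cover of $B$ and a prime filter $\cF\ni B$. By Lemma \ref{lemma:unit} some $v_\cF(t_j)$ is non-zero. If $v_\cF(t_j)$ is maximal, the $j$-th member lies in $\cF$. This proves the first claim.

For the converse we apply the classical product construction (\cf \cite[Lemma 2.6]{Hub2}) to the maps $v_\cF$. Let $B=R\lt D\gt^h$ be covered by $B_i=R\lt D_i\gt^h$, where $D_i=(a_{i0};a_{i1},\dots)$ and $1\le i\le k$. For $\mathbf j=(j_1,\dots,j_k)$ put $t_{\mathbf j}=\prod_i a_{ij_i}$. Let $D_{\mathbf j}$ be the datum whose entries are all these products and whose leading entry is $t_{\mathbf j}$. Let $\Theta$ be the set of those $\mathbf j$ with some $j_i=0$.

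Every prime filter $\cF\ni B$ contains some $B_i$. So the maximum of all $v_\cF(t_{\mathbf j})$, which is non-zero, is attained on $\Theta$. By Lemma \ref{lemma:unit} the $t_{\mathbf j}$ with $\mathbf j\in\Theta$ generate a standard cover of $B$. Its $\mathbf j$-th member lies in $\cF\ni B$ exactly when $v_\cF(t_{\mathbf j})$ equals this maximum, that is, when $v_\cF$ satisfies $D_{\mathbf j}$. Therefore this member is $R\lt DD_{\mathbf j}\gt^h$. If $j_i=0$, a map that satisfies $D_{\mathbf j}$ satisfies $D_i$, so the member is $\le B_i$.
\end{proof}

From now on we write $\Spa^h(R)$ for this site. Its underlying space $|\Spa^h(R)|$ is the space of prime filters of $L_{\rm rat}$. The first claim of the theorem also removes the hypotheses on $R$ from \cite[Theorems 4.37 and 4.38]{BK}.

\section{The homotopical Huber spectrum of a Banach ring}\label{sec:spectrum}

Until Section \ref{sec:arch}, $R$ is an arbitrary non-Archimedean Banach ring and we are in setting (na).

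\subsection{Bounded valuations}

\begin{defn}
A \emph{bounded valuation} is a multiplicative map $v:W\to\Delta\cup\{0\}$ that restricts to a valuation of $R$, with $v(a)\le1$ for power-bounded $a$ and $v(a)<1$ for $|a|<1$. Two of them are identified if they satisfy the same inequalities $v(a)\le v(b)$. We let $\Spa_\Gamma(R)$ be the set of bounded valuations such that
\begin{equation}\label{eq:cont}
v(a)\ne0\ \Longrightarrow\ v(ac)\ge1\text{ for some }c\in W .
\end{equation}
Its topology is generated by the rational subsets $U(D)=\{v\mid v\text{ satisfies }D\}$.
\end{defn}

Condition \eqref{eq:cont} implies continuity, since $v(f)<v(a)$ as soon as $|fc|<1$. If $R$ has a topologically nilpotent unit $\pi$, continuity implies \eqref{eq:cont} with $c=\pi^{-n}$. So for a Tate ring and $\Gamma=\{1\}$ we recover $\Spa(R,R^\circ)$. For $\Gamma=\R_{>0}$ we get a reified spectrum in the style of \cite{Ked2}.

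Rational subsets separate points. Indeed, suppose that $v(a)\le v(b)$ and $v(bc)\ge1$. Then $v$ lies in $U(bc;ac,1)$, and every point $v'$ of this set has $v'(a)\le v'(b)\ne0$.

A bounded valuation $v$ has a horizontal specialization $\bar v\in\Spa_\Gamma(R)$, as in \cite[Section 2]{Hub1}. Let $H$ be the convex subgroup generated by the values $v(c)\ge1$, and replace the values outside $H$ by $0$. Weak inequalities between values are preserved. Moreover, $v$ and $\bar v$ satisfy the same rational data, because the largest value of the entries of a datum lies in $H$.

By parts (5) and (6) of Proposition \ref{prop:relations}, each $v_\cF$ is a bounded valuation.

\begin{lemma}\label{lemma:points}
Let $v$ be a bounded valuation.
\begin{enumerate}
\item If $v$ satisfies $D$ and vanishes on $t_1,\dots,t_m\in R$, where $m\ge0$, then some $y\in\cM(R)$ does the same.
\item Some $y\in\cM(R)$ satisfies every datum that $v$ satisfies.
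\end{enumerate}
\end{lemma}
\begin{proof}
Write $R\lt D\gt^h=K_P(\phi)$. If there is no $y$ as in (1), then $P/\overline{(\phi,t)}$ has empty Berkovich spectrum, so it is zero \cite[Theorem 1.2.1]{Ber}. Hence $1=\sum q_i\phi_i+\sum q_j't_j+\epsilon$, where $q_i,q_j',\epsilon$ are polynomials and $|\epsilon|<1$. Substitute $X_i=f_i/f_0$ and apply $v$. Each monomial of $\epsilon$ has value $<1$, which is a contradiction.

By (1) with $m=0$, the closed subsets of $\cM(R)$ defined by the data in (2) have the finite intersection property. So (2) follows by compactness.
\end{proof}

The next lemma reduces a statement about covers to a single inequality.

\begin{lemma}\label{lemma:separation}
Let $\cV\supset\cM(R)$ be a set of bounded valuations. Suppose that every $v\in\cV$ satisfying $D$ satisfies one of $D_1,\dots,D_k$, and let $x\in U(D)\setminus\bigcup U(D_i)$. Then there are a datum $D'$ with $x\in U(D')$, a divisor $g$ of its denominator, $f\in R$ and $r\in\Gamma$, such that
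\[ v(f)\le v([r]g) \]
holds for all $v\in\cV$ satisfying $D'$, and fails for $v=x$.
\end{lemma}
\begin{proof}
Let $a_i$ be the leading entry of $D_i$, and let $b_i$ be an entry of largest value at $x$, so that $x(a_i)<x(b_i)$. Multiply $D$ by the data obtained from the $D_i$ by moving $b_i$ to the front. The hypotheses still hold. Put $b=\prod b_i$ and $t_i=a_i\prod_{l\ne i}b_l$. Then $x(t_i)<x(b)$ for all $i$. On the other hand, every $v\in\cV$ satisfying $D$ has $v(t_i)=v(b)\ne0$ for some $i$.

By Lemma \ref{lemma:points}(1) some $x(t_i)$ is non-zero. Let $t$ be a $t_i$ of largest value at $x$, choose $c$ with $x(ct)\ge1$, and put
\[ D'=D\cdot(ct;ct_1,\dots,ct_k,1). \]
Then $x\in U(D')$. The inequality $v(b)\le v(t)$ holds for all $v\in\cV$ satisfying $D'$ and fails at $x$. Dividing by the weight of $b$ puts it in the stated form.
\end{proof}

\subsection{The points of the homotopical spectrum}

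Let $B=R\lt D\gt^h=K_P(\phi)$, and let $f_0$ be the denominator of $D$. There is a homomorphism $R[1/f_0]\to P/(\phi)$. The ideal $(\phi)$ need not be closed, so power-boundedness has to be defined with some care. Put
\[ P[\![S]\!]_r=\Big\{\sum b_mS^m\ \Big|\ b_m\in P,\ \sup r^{-m}|b_m|<\infty\Big\}. \]

\begin{defn}
An element $h\in P/(\phi)$ is \emph{$r$-power-bounded in $B$} if $1-hS$ is a unit of $P[\![S]\!]_r/(\phi)$.
\end{defn}

Explicitly, after lifting $h$ to $P$, there must be $b_m,c_{im}\in P$ of norm $O(r^m)$ with
\begin{equation}\label{eq:powerbounded}
b_0=1,\qquad b_{m+1}-hb_m=\sum_ic_{im}\phi_i .
\end{equation}

\begin{lemma}\label{lemma:powerbounded}
Let $g$ divide a power of $f_0$. Then $B\le E(f,[r]g)$ if and only if $f/g$ is $r$-power-bounded in $B$.
\end{lemma}
\begin{proof}
Let $h\in P$ represent $f/g$ and put $M=P\lt r^{-1}Y\gt$. Since $g$ acts invertibly on $B$, we have $B\otimes E(f,[r]g)\simeq K_M(\phi,Y-h)$ under $B$. The ring $Q=P[\![S]\!]_r$ acts on $M$ by bounded operators, with $S\cdot Y^{m+1}=Y^m$ and $S\cdot1=0$. The operator $S$ identifies $M/P$ with $M$, and $S\circ(Y-h)=1-hS$. Hence the cone of $B\to B\otimes E(f,[r]g)$ is the Koszul complex of $(\phi,1-hS)$ acting on $M$.

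If these elements generate the unit ideal of $Q$, the cone is contractible. Conversely, suppose the cone is strictly exact. It is a bounded complex of projective Banach $P$-modules, so it is contractible, and so is its $P$-linear dual. The dual of $M$ is $Q$, via $\ell\mapsto\sum\ell(Y^m)S^m$. The dual complex is thus a shift of $K_Q(\phi,1-hS)$, and $(\phi,1-hS)=Q$.
\end{proof}

\begin{defn}
Let $X^h\subset\Spa_\Gamma(R)$ be the set of points $x$ with the following property. Whenever $x\in U(D)$, $r\in\Gamma$, and $h\in R[1/f_0]$ is $r$-power-bounded in $R\lt D\gt^h$, one has $x(h)\le x([r])$.
\end{defn}

\begin{thm}\label{thm:main}
Let $R$ be any non-Archimedean Banach ring and $\Gamma$ any group of radii.
\begin{enumerate}
\item For all rational data $D,D_1,\dots,D_k$,
\[ R\lt D\gt^h\le\bigvee_iR\lt D_i\gt^h\iff U(D)\cap X^h\subset\bigcup_iU(D_i). \]
In particular, a finite family of rational subsets of $U(D)$ has a strictly exact derived Tate-\v{C}ech complex if and only if it covers $U(D)\cap X^h$.
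\item There is a homeomorphism $|\Spa^h(R)|\cong X^h$ under which $R\lt D\gt^h$ corresponds to $U(D)\cap X^h$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cV$ be the set of all $v_\cF$. By Proposition \ref{prop:filters} it contains $\cM(R)$, and the left side of (1) says that every $v\in\cV$ satisfying $D$ satisfies some $D_i$.

We first check that $\bar v_\cF\in X^h$. If $\bar v_\cF\in U(D)$, then $R\lt D\gt^h\in\cF$. If $f/f_0^n$ is $r$-power-bounded there, then $E(f,[r]f_0^n)\in\cF$ by Lemma \ref{lemma:powerbounded}. So $v_\cF(f)\le v_\cF([r]f_0^n)$, and the same holds for $\bar v_\cF$. Since $v_\cF$ and $\bar v_\cF$ satisfy the same data, the right side of (1) implies the left side.

Now assume the left side, and suppose that $x\in U(D)\cap X^h$ lies in no $U(D_i)$. Take $D',f,g,r$ from Lemma \ref{lemma:separation}. Every prime filter containing $R\lt D'\gt^h$ contains $E(f,[r]g)$. By Lemma \ref{lemma:powerbounded}, $f/g$ is $r$-power-bounded in $R\lt D'\gt^h$. But $x(f/g)>x([r])$, which contradicts $x\in X^h$. This proves (1).

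By (1), $L_{\rm rat}$ is isomorphic to the lattice of finite unions of the sets $U(D)\cap X^h$. So each point of $X^h$ defines a prime filter of $L_{\rm rat}$. Distinct points define distinct filters, because rational subsets separate points. Every prime filter of $L_{\rm rat}$ is the trace of some $\cF$, and then it is defined by $\bar v_\cF$. This bijection matches the bases of the two topologies.
\end{proof}

\begin{cor}
Up to equivalence, $R\lt D\gt^h$ depends only on $U(D)$. These algebras are the sections of a derived sheaf on $\Spa_\Gamma(R)$, the direct image of the structural sheaf of $\Spa^h(R)$. For every finite rational cover of a rational subset, the derived Tate-\v{C}ech complex has a bounded $R$-linear contracting homotopy.
\end{cor}
\begin{proof}
This follows from Theorem \ref{thm:main}. For the last claim, note that the complex is bounded, strictly exact and has projective terms.
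\end{proof}

For sheafy rings $X^h$ can be read off from Huber's sheaves $\cO$ and $\cO^+$.

\begin{cor}\label{cor:tate}
Let $R$ be a Tate ring and $\Gamma=\{1\}$.
\begin{enumerate}
\item If $R$ is sheafy, then $x\in X^h$ if and only if $x\le1$ on $\cO(U)^\circ$ for every rational $U\ni x$. So $X^h=\Spa(R)$ if and only if $\cO^+(U)=\cO(U)^\circ$ for all rational $U$.
\item If $R$ is stably uniform, $X^h$ is the closure of the set of rank one points in the constructible topology.
\item If $R$ has a Noetherian ring of definition, then $X^h=\Spa(R)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $U=U(D)$, so that $\cO(U)=P/\overline{(\phi)}$. By \eqref{eq:powerbounded}, an element that is $1$-power-bounded in $R\lt D\gt^h$ is power-bounded in $\cO(U)$.

(1) For sheafy $R$ the ideal $(\phi)$ is closed \cite[Theorem 1.2.7]{Ked3}. By the open mapping theorem, bounded sequences in $(\phi)$ are combinations of the $\phi_i$ with bounded coefficients. So the two notions of power-boundedness agree. It remains to note that $R[1/f_0]$ is dense in $\cO(U)$, and that both $\cO(U)^\circ$ and $\{h\mid x(h)\le1\}$ are open subrings.

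(2) By definition $X^h$ is an intersection of constructible sets, and it contains the points of rank one. Suppose that $x$ has a neighbourhood $U(D)\setminus\bigcup U(D_i)$ without such points. Lemma \ref{lemma:separation} with $\cV=\cM(R)$ gives a rational $U'\ni x$ and $h\in\cO(U')$ of spectral radius $\le1$, with $x(h)>1$. As $\cO(U')$ is uniform, $h$ is power-bounded. Since $R$ is sheafy \cite{BV}, (1) gives $x\notin X^h$.

(3) Let $R_0$ be a Noetherian ring of definition. The completion $A_0$ of $R_0[f_1/f_0,\dots,f_n/f_0]$ is a Noetherian ring of definition of $\cO(U)$ contained in $\cO^+(U)$. If $h$ is power-bounded, then $A_0[h]\subset\pi^{-m}A_0$ for a topologically nilpotent unit $\pi$ and some $m$. So $h$ is integral over $A_0$ and lies in $\cO^+(U)$.
\end{proof}

\subsection{Localizations of finite presentation}

In this subsection we assume that $R$ is a Tate ring or that $\Gamma\ne\{1\}$. Then $W$ contains a unit $\varpi$ with $|\varpi|<1$.

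\begin{rmk}
Under this assumption, pull-backs of standard covers of $R$ itself suffice in Theorem \ref{thm:zar_rat}. Let $t_1,\dots,t_m$ generate a standard cover of $R\lt D\gt^h$. By compactness, for large $n$ no point of $\cM(R)$ satisfies $D\cdot(\varpi^n;t_1,\dots,t_m)$. By Lemma \ref{lemma:points} no $v_\cF$ does. So the given cover is, up to a zero member, the pull-back of the cover of $R$ generated by $\varpi^n,t_1,\dots,t_m$.
\end{rmk}

Below, Tate algebras have finitely many variables and radii in $\Gamma$. For such an algebra $P$, the quotient $P/(p_1,\dots,p_m)$ means the cokernel of $P^m\to P$ in the left heart. We say that a connective $R$-algebra $B$ is \emph{of finite presentation} if $\LH^0(B)$ is isomorphic to such a quotient as an $R$-algebra. Nothing is required in other degrees.

\begin{thm}\label{thm:GG}
Every homotopy epimorphism $R\to B$ of finite presentation is a finite join of derived rational localizations. Hence the site of all homotopy Zariski open immersions of finite presentation has the same topos as $\Spa^h(R)$.
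\end{thm}
\begin{proof}
As in Temkin's proof of the Gerritzen-Grauert theorem \cite{Tem}, we spread out from a fibre. Write $\LH^0(B)=R\lt\rho^{-1}Y\gt/(p)$, with $Y=(Y_1,\dots,Y_n)$ and $p=(p_1,\dots,p_m)$. Say that $y\in\cM(R)$ satisfies a datum \emph{strictly} if its leading entry is strictly larger at $y$ than all other entries. This is an open condition, and it is stable under products.

We claim that each $y$ strictly satisfies a datum $D$ such that $B\wedge R\lt D\gt^h$ is a derived rational localization. Granting this, choose finitely many such data $D_j$ that account for all of $\cM(R)$. Given $\cF$, take $y$ from Lemma \ref{lemma:points}(2) for $v_\cF$, and let $y$ satisfy $D_j$ strictly. An entry of $D_j$ that is largest at $v_\cF$ is also largest at $y$, so $v_\cF$ satisfies $D_j$. Thus $\bigvee R\lt D_j\gt^h=R$, and $B=\bigvee(B\wedge R\lt D_j\gt^h)$ as required. We prove the claim in three steps.

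\emph{Step 1: the fibre.} Let $F=\cH(y)$, and consider the affinoid algebra $C=F\lt\rho^{-1}Y\gt/(p)$. Morphisms of finite Banach modules over affinoid algebras are strict \cite[Section 2.1]{Ber}. So applying $\LH^0$ to the base change of $B\otimes B\simeq B$ shows that the multiplication $C\wotimes_FC\to C$ is an isomorphism. Since $C\otimes_FC$ injects into its completion \cite[Section 3.2]{Gru}, we get $\dim_FC\le1$. So each $Y_i$ is congruent to a constant modulo $(p)$.

Put $\eta=|\varpi(y)|\min\rho_i$. By density there are $g\in R$ with $g(y)\ne0$, $u_i\in R[1/g]$ and $q_{ij}\in R[1/g][Y]$ such that
\[ \Big|Y_i-u_i-\sum_jq_{ij}p_j\Big|<\eta\quad\text{in }F\lt\rho^{-1}Y\gt . \]

\emph{Step 2: reduction to a quotient.} Choose $d$ such that $y$ strictly satisfies $D_0=(g;\varpi^d)$. Let $A\le R\lt D_0\gt^h$ be a derived rational localization, let $u=f/g^l$ with $l\ge1$, and let $c=[r]c_0$ be a unit of $W$. Then
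\[ A\wedge E(f,cg^l)\quad\text{and}\quad A\wedge E(g^l,f) \]
are derived rational localizations: multiply the datum of $A$ by $(cg^l;f,c\varpi^{dl})$ and by $(f;g^l,\varpi^{dl})$, respectively. We say that the first is obtained by \emph{imposing} $|u|\le|c|$. If $|u(y)|<|c(y)|$, then $y$ satisfies the new factor strictly. If $\LH^0(A)=Q/(\phi)$ and $\tilde u\in Q$ represents $u$, the new $\LH^0$ is $Q\lt r^{-1}Z\gt/(\phi,c_0Z-\tilde u)$. In it, $u$ has the representative $c_0Z$, of norm $|c|$.

Write $\LH^0(R\lt D_0\gt^h)=Q_0/(\phi_0)$ and lift $q_{ij}$ to $\tilde q_{ij}\in Q_0[Y]$. Split $p_j=p_j'+p_j''$, where $p_j'$ is a polynomial and $|\tilde q_{ij}p_j''|<\eta$ for all $i$. Define $e_{i\nu}\in R[1/g]$ by
\[ Y_i-u_i-\sum_jq_{ij}p_j'=\sum_\nu e_{i\nu}Y^\nu . \]
The evaluation $Q_0\to F$ is contracting, so $|e_{i\nu}(y)|\rho^\nu<\eta$. Impose the finitely many conditions $|e_{i\nu}|\le|[\rho_i\rho^{-\nu}]\varpi|$. We obtain $A=R\lt D\gt^h$, where $y$ satisfies $D$ strictly, and a presentation $\LH^0(A)=Q/(\phi)$. Using the new representatives $\tilde e_{i\nu}$, put $\epsilon_i=\sum\tilde e_{i\nu}Y^\nu-\sum\tilde q_{ij}p_j''$. In $Q'=Q\lt\rho^{-1}Y\gt$ we have
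\[ |\epsilon_i|\le|\varpi|\rho_i,\qquad Y_i-\epsilon_i-\tilde u_i\in(\phi,p). \]

The substitution $Y_i\mapsto Y_i'=Y_i-\epsilon_i$ differs from the identity of $Q'$ by an operator of norm $<1$. So it is an isometric automorphism, and $Q'=Q\lt\rho^{-1}Y'\gt$. Let $A'$ be obtained from $A$ by imposing $|u_i|\le\rho_i$ for all $i$, and let $B'=B\wedge A$. Then
\[ \LH^0(A')=Q'/(\phi'),\qquad \LH^0(B')=Q'/(\phi',p),\qquad\text{where }\phi'=(\phi,Y'-\tilde u). \]
By Lemma \ref{lemma:pi0}, $B'\le A'$.

\emph{Step 3: the quotient is a direct factor.} The fibre $J$ of $A'\to B'$ is connective, and $J\otimes_{A'}B'=0$. Hence $\LH^0(J)=\sum p_j\LH^0(J)$. The same then holds for its image in $\LH^0(A')$, which is the ideal generated by $p$. Apply the exact functor $\Hom(R,-)$. In the ordinary ring underlying $Q'/(\phi')$, the finitely generated ideal $(p)$ is equal to its square. So it is generated by an idempotent, which we write as the class of $1-e$ with $e\in Q'$.

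Choose a polynomial $h$ over $R$, in $Y'$ and the variables of $Q$, with $|h-e|<1$. It represents an element $f/g^l$ of $R[1/g]$, and
\[ \LH^0(A'\wedge E(g^l,f))=Q'\lt Z\gt/(\phi',hZ-1). \]
Modulo $e$, the element $hZ-1$ is the unit $(h-e)Z-1$. Modulo $1-e$, it is a unit multiple of $Z-(1+h-e)^{-1}$, and $|(1+h-e)^{-1}|\le1$. So this algebra is $Q'/(\phi',1-e)=\LH^0(B')$. Lemma \ref{lemma:pi0} gives $B'=A'\wedge E(g^l,f)$, which proves the claim.
\end{proof}

\subsection{Archimedean rings}\label{sec:arch}

Now let $R$ be any Banach ring, in setting $(\dagger)$. We write $R\lt D\gt^\dagger$ for the derived rational localizations, and $\cM(D)$ for the set of points of $\cM(R)$ that satisfy $D$. Overconvergent forms of Tate's theorem go back to \cite{Pau} and, over $\C$, to \cite{CS}. Here they take the form of an equivalence.

\begin{thm}\label{thm:dagger}
For every Banach ring $R$, Archimedean or not,
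\[ R\lt D\gt^\dagger\le\bigvee_{i=1}^kR\lt D_i\gt^\dagger\iff\cM(D)\subset\bigcup_{i=1}^k\cM(D_i). \]
Thus $\Spa^h(R)$ is the site of rational domains of $\cM(R)$ with finite covers.
\end{thm}
\begin{proof}
The left side implies the right side by the last part of Proposition \ref{prop:filters}.

For the converse, let $\cF$ be a prime filter and $v=v_\cF$. By Proposition \ref{prop:relations}(6) the map $r\mapsto v([r])$ is strictly increasing, and
\[ |f(y)|:=\inf\{r\mid v(f)\le v([r])\}\le|f| . \]
We have $v(f)<v([r])$ for $r>|f(y)|$, and $v(f)>v([r])$ for $0<r<|f(y)|$. Hence $y$ is multiplicative, and $|a(y)|<|b(y)|$ implies $v(a)<v(b)$. By Proposition \ref{prop:relations}(5), $y$ is subadditive. So $y\in\cM(R)$.

For $\lambda>1$, let $D_i^\lambda$ be $D_i$ with its leading entry multiplied by $[\lambda]$. If $v$ satisfies $D$, then $y\in\cM(D)$. So $y\in\cM(D_i)$ for some $i$, and $v$ satisfies $D_i^\lambda$. By Lemma \ref{lemma:cover},
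\[ R\lt D\gt^\dagger\otimes\bigotimes_iJ_{R\lt D_i^\lambda\gt^\dagger}=0 . \]
Since $R\lt D_i\gt^\dagger=\varinjlim_{\lambda\to1}R\lt D_i^\lambda\gt^\dagger$, passing to the colimit finishes the proof.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{A strongly Noetherian ring with a smaller homotopical spectrum}

We return to setting (na), with $\Gamma=\{1\}$.

\begin{exa}\label{exa:main}
Let $k=\F_p(\!(\pi)\!)$ with $|\pi|=e^{-1}$. Let $R$ be the completion of $k[T_1,T_2]$ for the norm
\[ \Big|\sum a_{ij}T_1^iT_2^j\Big|=\max|a_{ij}|\,e^{|i-\sqrt2j|} . \]
This is the maximum of two Gauss norms. It is therefore power-multiplicative, and $R^\circ$ is the unit ball.
\end{exa}

\begin{thm}\label{thm:example}
The ring $R$ is strongly Noetherian and stably uniform. The rational subsets
\[ V=\{|T_2|\ge1,\ |T_1|\le1\}\subset U=\{|T_2|\ge1\} \]
of $\Spa(R,R^\circ)$ are distinct, but they have the same derived rational localization. Hence $|\Spa^h(R)|$ is a proper subspace of $\Spa(R)$.
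\end{thm}
\begin{proof}
The localization at $U$ is $K_{R\lt X\gt}(\phi)$ with $\phi=T_2X-1$. Put $j_m=\lfloor m/\sqrt2\rfloor$ and $b_m=T_1^m(T_2X)^{j_m}$. Then $|b_m|\le e^{\sqrt2}$, and $b_{m+1}-T_1b_m$ is either $0$ or $T_1b_m\phi$. So \eqref{eq:powerbounded} holds for $h=T_1$ and $r=1$. By Lemma \ref{lemma:powerbounded} the localizations at $U$ and $V$ agree.

Let $\gamma>1$ be infinitesimally close to $1$, and put $x(\sum a_{ij}T_1^iT_2^j)=\max|a_{ij}|\gamma^i$. This is a continuous valuation on $k\lt T_1,T_2\gt$, hence on $R$. As $\sqrt2$ is irrational, an element of $R^\circ$ has $|a_{00}|\le1$ and $|a_{ij}|<1$ for $(i,j)\ne(0,0)$. So $x\in\Spa(R,R^\circ)$. Since $x(T_2)=1$ and $x(T_1)=\gamma$, we have $x\in U\setminus V$.

Allowing exponents with $p$-power denominators for $\pi,T_1,T_2$ gives a perfect complete Tate ring, hence a perfectoid one. Discarding the monomials with non-integral exponents is a continuous $R$-linear retraction onto $R$. So $R$ is sousperfectoid, and therefore stably uniform \cite[Proposition 6.3.4]{SW}.

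Finally, $R$ is strongly Noetherian by Lemma \ref{lemma:noetherian} below, with $\alpha=(1,-\sqrt2,0,\dots,0)$.
\end{proof}

In particular, no morphism of sites $\Spa(R)\to\Spa^h(R)$ pulls each $R\lt D\gt^h$ back to $U(D)$. The two are not isomorphic as derived ringed spaces either: on $\Spa^h(R)$, restriction along a proper inclusion of quasi-compact open subsets is never an equivalence.

The proof of the next lemma combines Gr\"obner bases, used for a similar purpose in \cite{Ked1}, with a gluing argument in the style of Cartan and Kiehl.

\begin{lemma}\label{lemma:noetherian}
Let $\alpha\in\R^n$. The completion $P$ of $k[T_1,\dots,T_n]$ for the norm $\max|a_m|e^{|\alpha\cdot m|}$ is Noetherian.
\end{lemma}
\begin{proof}
Let $G=\F_p[\pi^{\pm1},T_1,\dots,T_n]$. For a monomial $\mu=\pi^lT^m$ put $\sigma(\mu)=\alpha\cdot m$ and $|\mu|_t=e^{-l+t\sigma(\mu)}$. Extend $|\cdot|_t$ to $G$ by taking the maximum over monomials. For a compact interval $J$, let $P_J$ be the completion of $G$ for $|\cdot|_J=\max_{t\in J}|\cdot|_t$, and write $P_t=P_{[t,t]}$. Then $P=P_{[-1,1]}$. For $f\in P_J$ the function $t\mapsto|f|_t$ is continuous on $J$.

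Let $I\ne0$ be an ideal of $P$, and let $I_J$ be its closure in $P_J$, which is again an ideal. A tuple $F=(f_1,\dots,f_r)$ in $I$ defines $F:P_J^r\to I_J$; call its kernel $Z_J$. It suffices to find $F$ such that this map is onto for $J=[-1,1]$.

\emph{Step 1: short intervals.} Fix $b\in[-1,1]$. We find $F$, $\delta>0$ and $C'$ such that, for each interval $J\subset[-1,1]$ with ends $b$ and $c$, where $0<|c-b|\le\delta$,
\begin{equation}\label{eq:local}
\text{each $g\in I_J$ equals $Fq$, with $q\in P_J^r$ and $|q|_t\le C'|g|_t$ at both ends $t$ of $J$.}
\end{equation}

Grade $G$ by $|\cdot|_b$. For $0\ne f\in P_b$, let $\ini(f)\in G$ be the sum of the terms of largest norm. The $\ini(f)$ with $f\in I$ span a homogeneous ideal $\tilde I$. Its non-zero homogeneous elements are all of this form, and it contains $\ini(g)$ for all $0\ne g\in I_b$.

Let $\deg_\sigma$ be the largest value of $\sigma$ on the monomials of a polynomial. There are homogeneous $f_1^0,\dots,f_r^0\in\tilde I$ and $C\in\N$ such that each $g\in\tilde I$ can be written as $\sum q_if_i^0$ with $\deg_\sigma q_i\le\deg_\sigma g+C$. To see this, homogenize $\tilde I\cap\F_p[\pi,T]$ for the total degree, using a new variable with $\sigma=0$. Take a Gr\"obner basis for an order that compares first the total degree and then $\sigma$. The division algorithm gives the bound. Then dehomogenize, and replace the basis elements by their homogeneous components. After adding more elements, we may assume the same statement for $-\sigma$.

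Choose $f_i=f_i^0+f_i^1\in I$ with $|f_i^1|_b<|f_i|_b$. By continuity there is $\delta>0$ with
\begin{equation}\label{eq:delta}
e^{\delta(C+1)}|f_i^1|_t<|f_i|_b\qquad\text{for all $i$ and all $t\in[-1,1]$ with $|t-b|\le\delta$.}
\end{equation}
By symmetry we may assume $c>b$. Given $0\ne g\in I_J$, choose $a\in\R$ with $|g|_b=e^{-(c-b)a}|g|_c$. Equip $P_J$ with the equivalent norm $\|\cdot\|=\max(|\cdot|_b,\,e^{-(c-b)a}|\cdot|_c)$, so that
\[ \|\mu\|=|\mu|_b\,e^{(c-b)\max(0,\sigma(\mu)-a)} . \]
For $j\in\N$, let $G^j$ be spanned by the monomials with $\sigma\le a+j$.

In each degree choose increasing complements of $\tilde I\cap G^j$ in $G^j$, and a basis of $\tilde I$ adapted to this filtration. We get a homogeneous decomposition $G=\tilde I\oplus H$ and an $\F_p$-linear map $s=(s_i):G\to G^r$ with three properties:
\begin{itemize}
\item[-] $\sum f_i^0s_i$ is the projection onto $\tilde I$ along $H$;
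\item[-] $s_i(\mu)$ is homogeneous of degree $|\mu|_b/|f_i|_b$;
\item[-] $s_i(G^j)\subset G^{j+C}$.
\end{itemize}
Hence $\|s_i(\mu)\|\le e^{\delta(C+1)}|f_i|_b^{-1}\|\mu\|$, and $s$ extends to $P_J$ with the same bound.

By \eqref{eq:delta} the operator $\sum f_i^1s_i$ has norm $<1$. So $g=h+\sum f_i^1s_i(h)$ for some $h\in P_J$ with $\|h\|=\|g\|$. Put $q=s(h)$. Then $g-Fq=h-\sum f_i^0s_i(h)$ lies in $I_J$, and it is a convergent sum of homogeneous elements of $H$ of distinct degrees. If it were non-zero, its initial form would lie in $\tilde I\cap H=0$. So $g=Fq$, and $\|q\|\le C'\|g\|$ with $C'$ independent of $a$ and $c$. By the choice of $a$, this proves \eqref{eq:local}.

Property \eqref{eq:local} persists when $F$ is enlarged. It implies that $Z_J$ is dense in $Z_t$ at both ends $t$. Indeed, approximate $z\in Z_t$ by $z'\in G^r$, apply \eqref{eq:local} to $Fz'$, and take $z'-q$. By compactness we may now fix $F$ and a subdivision of $[-1,1]$ into finitely many intervals that satisfy \eqref{eq:local}.

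\emph{Step 2: gluing.} We show, by induction along the subdivision, that $FP_{[-1,c]}^r=I_{[-1,c]}$ and that $Z_{[-1,c]}$ is dense in $Z_c$. Assume this for $J'=[-1,c]$. Let $J''=[c,d]$ be the next interval and put $J=J'\cup J''$. Inside $P_c$ we have $P_J=P_{J'}\cap P_{J''}$. By separating the terms with $\sigma\ge0$ from those with $\sigma<0$, each $a\in P_c$ can be written as $a'+a''$ with $|a'|_{J'},|a''|_{J''}\le|a|_c$.

The ring $P_c$ is $k$-affinoid, so submodules of $P_c^r$ are closed and finitely generated \cite[Section 2.1]{Ber}. Hence $Z_c$ is generated by finitely many $u_l'\in Z_{J'}$. By the open mapping theorem, each $z\in Z_c$ is $\sum a_lu_l'$ with $|a_l|_c\le C_1|z|_c$. Choose $u_l''\in Z_{J''}$ with $|u_l'-u_l''|_c\le1/(2C_1)$. Then $z-\sum a_l'u_l'-\sum a_l''u_l''$ lies in $Z_c$ and has norm at most $|z|_c/2$. Iterating, we get
\begin{equation}\label{eq:split}
z=z'+z'',\qquad z'\in Z_{J'},\quad z''\in Z_{J''},\quad |z''|_{J''}\le C_2|z|_c .
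\end{equation}

Let $g\in I_J$. Write $g=Fq'$ over $J'$ and $g=Fq''$ over $J''$, and apply \eqref{eq:split} to $q'-q''$. Then $q'-z'=q''+z''$ lies in $P_J^r$ and maps to $g$.

Next let $w\in Z_{J''}$. Choose $w'\in Z_{J'}$ with $|w-w'|_c$ small, and apply \eqref{eq:split} to $w-w'$. Then $w-z''=w'+z'$ lies in $Z_J$ and is close to $w$. So $Z_J$ is dense in $Z_{J''}$, hence in $Z_d$. This completes the induction.
\end{proof}

\subsection{Banach localizations of the complex disk}

The last example shows that in Theorem \ref{thm:dagger} one has to leave the category of Banach algebras, whatever norms are put on disks. Let $R$ be the algebra of complex series $\sum a_nT^n$ with norm $\sum|a_n|$. For $|\lambda|<1$ let $\C_\lambda=R/(T-\lambda)$.

\begin{prop}\label{prop:nogo}
Let $B$ be a simplicial commutative Banach $R$-algebra such that $R\to B$ is a homotopy epimorphism. Then $\Sigma=\{\lambda\mid|\lambda|<1,\ B\otimes\C_\lambda\ne0\}$ is either empty or the whole open disk. In particular, no such $B$ represents the domain $|T|\le1/2$.
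\end{prop}
\begin{proof}
Regard $B$ as a complex in degrees $\le0$. Since $(T^n-\lambda^n)/(T-\lambda)$ has norm at most $(1-|\lambda|)^{-1}$, we have $\C_\lambda\simeq K_R(T-\lambda)$. So $B\otimes\C_\lambda$ is the cone $B_\lambda$ of $T-\lambda$ on $B$. As it is an algebra, it is non-zero if and only if $1\notin(T-\lambda)B^0+dB^{-1}$. This means that $\lambda$ lies in the spectrum of $T$ in the Banach algebra $B^0/\overline{dB^{-1}}$. Hence $\Sigma$ is closed in the disk.

Let $\lambda_0\in\Sigma$. A character of that Banach algebra makes $\C_{\lambda_0}$ a $B$-module, so the unit $\C\to B_{\lambda_0}$ is an equivalence. The cones of the units $\C\to B_\lambda$ are complexes of fixed Banach spaces, ending with
\[ \C\oplus B^0\oplus B^{-1}\to B^0\to0, \]
and their differentials depend continuously on $\lambda$. The cone is exact at $\lambda_0$. Exactness at a term whose outgoing differential has closed range is stable under small perturbations of a complex \cite[Section 2]{Tay}. So for $\lambda$ near $\lambda_0$ every cycle of degree $-1$ is a boundary, and thus has zero component in $\C$. This says that $\lambda\in\Sigma$. Hence $\Sigma$ is also open.
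\end{proof}

\section{Conclusions}

The homotopical Huber spectrum exists for every non-Archimedean Banach ring, it does not depend on which of the two notions of cover is used, and it is the subspace $X^h$ of $\Spa_\Gamma(R)$. We end with two comments on the scope of the results.
\begin{itemize}
\item[-] As in \cite{BK}, rational subsets are defined by elements that generate the unit ideal. If $R$ is not a Tate ring and $\Gamma=\{1\}$, the space $\Spa_\Gamma(R)$ can therefore be smaller than Huber's space. For such rings the natural choice is $\Gamma=\R_{>0}$.
\item[-] With that choice, Theorem \ref{thm:GG} applies to all non-Archimedean Banach rings. We have not proved it for non-Tate rings with $\Gamma=\{1\}$, nor in the overconvergent setting.
\end{itemize}

\end{document}
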